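\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,linesnumbered]{algorithm2e}
\usepackage[square,numbers]{natbib}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\allocs}{\mathbf{S}}
\newcommand{\hp}{\mathbf{\hat p}}
\newcommand{\lp}{\mathbf{\check p}}
\newcommand{\fs}{\overrightarrow{\Delta}}
\newcommand{\half}{\tfrac12}

\begin{document}

\title{Sharper Discrepancy Bounds for Two-Price Equilibrium}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A two-price equilibrium (2PE) offers each item at a low price to its owner and at a high price to everyone else. Its \emph{discrepancy} is the total gap between the two prices, divided by the social welfare. Feldman, Shabtai and Wolfenfeld proved that subadditive markets with identical items have a 2PE with discrepancy at most $6$ and at least $1/7$ of the optimal welfare.

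We improve these guarantees to $2$ and $1/2$, with one high price common to all items. The constant $2$ is optimal for a common high price, and the fraction $1/2$ is optimal under any constant bound on the discrepancy. For unrestricted prices we show that the worst-case discrepancy is strictly below $2$, and we raise its lower bound from $1.3895$ to $2/(\pi-2)>1.7519$. We also settle the question of heterogeneous items: with $m$ items the worst-case discrepancy is $\Theta(\sqrt m)$ for subadditive buyers, and lies between $\sqrt m-1$ and $\sqrt m$ for general monotone buyers.
\end{abstract}

\section{Introduction}

A combinatorial market has a set $[m]$ of indivisible items and a set $[n]$ of buyers. Buyer $i$ has a monotone valuation $v_i:2^{[m]}\to\mathbb R_{\ge0}$ with $v_i(\emptyset)=0$. An allocation $\allocs=(S_1,\ldots,S_n)$ divides all the items among the buyers. Its social welfare is $SW(\allocs)=\sum_i v_i(S_i)$, and $OPT$ denotes the largest possible welfare.

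In a Walrasian equilibrium each item has one price, and each buyer holds a favorite bundle at these prices. Such an equilibrium maximizes welfare, but its existence is guaranteed essentially only for gross substitutes valuations \cite{KC82,GS99}. For \emph{subadditive} valuations, those with $v(S\cup T)\le v(S)+v(T)$, even the weaker conditional equilibrium of Fu, Kleinberg and Lavi \cite{FKL12} can fail to exist.

\textbf{Two prices per item.}
Feldman, Shabtai and Wolfenfeld \cite{FSW22} proposed charging a low price $\check p_j$ to the owner of item $j$, and a high price $\hat p_j$ to the other buyers. If nobody wants to change her bundle, the outcome is a \emph{two-price equilibrium} (2PE). A large enough gap between the prices supports any allocation, so the quantity of interest is the \emph{discrepancy} $\sum_j(\hat p_j-\check p_j)/SW(\allocs)$. Discrepancy $0$ means a Walrasian equilibrium, and discrepancy $d$ implies welfare at least $OPT/(d+1)$ \cite[Proposition 4.2]{FSW22}.

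The main theorem of \cite{FSW22} gives discrepancy at most $6$ for subadditive buyers and identical items. That paper also proves the bounds $2.5$ for identical buyers and $2$ for two identical buyers, along with a computer-assisted lower bound of $1.3895$. It asks to close these gaps, and asks whether constant discrepancy is possible for subadditive buyers and heterogeneous items.

{\bf Question:} How small a discrepancy, and how large a welfare, can be guaranteed in subadditive markets?

\subsection{Our Results}

Our main result improves both guarantees, and does so with the simplest possible prices.

\medskip
\noindent{\bf Main Theorem:} (see Theorem~\ref{thm:main}) For identical items and any number of subadditive buyers, there is a 2PE with discrepancy at most $2$ and welfare at least $OPT/2$. In this 2PE all items have the same high price, and all low prices are zero.
\medskip

Both constants are tight, in the following sense. If all items share one high price, no bound below $2$ holds, whatever the low prices are (Theorem~\ref{thm:common_lb}). For arbitrary prices, no fraction above $1/2$ is compatible with a constant bound on the discrepancy (Proposition~\ref{prop:welfare_lb}).

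It is natural to guess that $2$ stays optimal when identical items may have different high prices. This is false, but the room for improvement is limited. Let $d^*$ be the supremum, over subadditive markets with identical items, of the least discrepancy of a 2PE.

\medskip
\noindent{\bf Theorem 1:} (see Theorems~\ref{thm:pi} and~\ref{thm:strict}) It holds that $1.7519<\frac{2}{\pi-2}\le d^*<2$.
\medskip

For heterogeneous items we answer the question of \cite{FSW22} in the negative, and find the correct order of growth. The previous upper bound was $m$ \cite[Proposition B.1]{FSW22}.

\medskip
\noindent{\bf Theorem 2:} (see Theorems~\ref{thm:sqrt_ub} and~\ref{thm:sqrt_lb}) Every market with monotone valuations has a 2PE with discrepancy at most $\sqrt m$. Two monotone buyers can force discrepancy $\sqrt m-1$, and two subadditive buyers can force discrepancy $\lfloor\sqrt m\rfloor/3-1$.
\medskip

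The upper bound in Theorem 2 holds buyer by buyer. As a consequence, an endowment effect of size $\sqrt m$ always suffices for an endowment equilibrium (Corollary~\ref{cor:ee}). This closes a gap between $\sqrt m$ and $m$ left open by Ezra, Feldman and Friedler \cite{EFF20}.

To prove the main theorem, we merge the buyers into two groups and replace the valuation of each group by its smallest Lipschitz majorant. Both operations preserve subadditivity. We then choose the lowest price that supports a division of the items on each side of the even split. A descent argument, resembling Euclid's algorithm, shows that one such division has high welfare.

\paragraph{Open Problems:}
We do not determine $d^*$ exactly. Our proof that $d^*<2$ uses compactness and gives no numerical improvement over $2$, so an explicit bound would already be of interest. The leading constant for subadditive buyers and heterogeneous items also remains open, between $1/3$ and $1$.

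\subsection{Additional Related Work}

Lehmann \cite{L18} studies local equilibria, which relax the two requirements of a conditional equilibrium by multiplicative factors. Endowment equilibria are due to Babaioff, Dobzinski and Oren \cite{BDO18}, and were generalized in \cite{EFF20}. Ezra, Feldman, Roughgarden and Suksompong \cite{EFRS20} obtain $1/3$ of the optimal welfare for subadditive buyers and identical items with one posted price. There the buyers arrive sequentially, and the outcome need not be an equilibrium.

Several of our ingredients have precedents. Max-forward-slopes, the idea of counting quantities with a large slope, and staircase valuations as hard instances all come from \cite{FSW22}. Our Lipschitz envelope is a discrete form of the construction in F.~Riesz's rising sun lemma, and it takes the place of \cite[Lemma 5.7]{FSW22}. Merging buyers is the OR operation of Lehmann, Lehmann and Nisan \cite{LLN06}. In Section~\ref{sec:het}, the threshold $\sqrt m$ is in the spirit of the greedy algorithm of Lehmann, O'Callaghan and Shoham \cite{LOS02}. The lower bounds there use devices from the study of simultaneous auctions: AND versus OR buyers and row versus column demands \cite{HKMN11}, and subadditive valuations with values in $\{0,1,2\}$ \cite{BR11,DFK15}.

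\section{Preliminaries}

To avoid trivial cases we assume $n\ge2$ and $OPT>0$. For a price vector $\mathbf p$ we write $p(T)=\sum_{j\in T}p_j$, and for a valuation $v$ we write $v(T\mid S)=v(S\cup T)-v(S)$.

\begin{definition}[\textbf{2PE and discrepancy \cite{FSW22}}]
Let $\allocs$ be an allocation of all the items, and let $\hp\ge\lp\ge\mathbf 0$. The triplet $(\allocs,\hp,\lp)$ is a 2PE if
\begin{equation}\label{eq:2pe}
v_i(S_i)-\check p(S_i\setminus T)\ \ge\ v_i(T)-\hat p(T\setminus S_i)\qquad\text{for all } i\in[n],\ T\subseteq[m].
\end{equation}
Its discrepancy is $D=\big(\hat p([m])-\check p([m])\big)/SW(\allocs)$, taken to be $\infty$ if $SW(\allocs)=0$. The 2PE has a \emph{common high price} if all entries of $\hp$ are equal.
\end{definition}

\begin{observation}\label{obs:basic}
Every 2PE satisfies $D\ge \hat p([m])/SW(\allocs)-1$, and is \emph{outward stable}:
\begin{equation}\label{eq:out}
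v_i(T\mid S_i)\le\hat p(T)\qquad\text{for all } i\in[n],\ T\subseteq[m]\setminus S_i .
\end{equation}
Conversely, if $\hp\ge\mathbf0$ satisfies \eqref{eq:out}, then $(\allocs,\hp,\mathbf 0)$ is a 2PE.
\end{observation}

\begin{proof}
Applying \eqref{eq:2pe} to the empty bundle gives $\check p(S_i)\le v_i(S_i)$, and hence the bound on $D$. Applying it to $S_i\cup T$ gives \eqref{eq:out}. The converse follows from monotonicity.
\end{proof}

When the items are identical, a valuation depends only on the number of items. It is then called \emph{symmetric} and written $v(k)$. Our lower bounds for this case use the following fact.

\begin{observation}\label{obs:avg}
Consider a 2PE for two symmetric valuations, with $|S_i|=k_i$. For $1\le t\le k_1$,
\[
\hat p(S_1)\ge\frac{k_1}{t}\big(v_2(k_2+t)-v_2(k_2)\big),\qquad
\check p(S_1)\le\frac{k_1}{t}\big(v_1(k_1)-v_1(k_1-t)\big).
\]
\end{observation}

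\begin{proof}
For each $T\subseteq S_1$ of size $t$, buyer 2 does not wish to add $T$ and buyer 1 does not wish to drop it. Average these inequalities over $T$.
\end{proof}

\section{Envelopes and Merging of Valuations over Identical Items}
\label{sec:tools}

An \emph{extended valuation} is a nondecreasing function $v:\{0,1,2,\ldots\}\to\mathbb R_{\ge0}$ that is constant from $2m$ on, and satisfies $v(0)=0$ and $v(k+l)\le v(k)+v(l)$ for all $k,l$. We view a subadditive symmetric valuation as an extended valuation by setting $v(k)=v(m)$ for $k>m$. As in \cite{FSW22}, the \emph{max-forward-slope} of $v$ at $k$ is
\[
\fs_v(k)=\max_{t\ge1}\frac{v(k+t)-v(k)}{t}.
\]

\begin{definition}[\textbf{Envelope}]
For $\lambda>0$, the $\lambda$-envelope of $v$ is $v^\lambda(k)=\max_{t\ge0}\{v(k+t)-\lambda t\}$.
\end{definition}

The following lemma shows that the envelope turns a large forward slope into a large one-step increment, without losing subadditivity.

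\begin{lemma}\label{lem:env}
For every extended valuation $v$, every $\lambda>0$ and all $k,l\ge0$:
\begin{enumerate}
\item $v^\lambda(k+l)\le v^\lambda(k)+v^\lambda(l)$, and $v(k)\le v^\lambda(k)\le v(k)+v^\lambda(0)$.
\item $0\le v^\lambda(k+1)-v^\lambda(k)\le\lambda$.
\item If $\fs_v(k)\le\lambda$, then $v^\lambda(k)=v(k)$. If $\fs_v(k)\ge\lambda$, then $v^\lambda(k+1)-v^\lambda(k)=\lambda$.
\item If $\lambda'\ge\lambda$, then $v^\lambda(k)=\max_{t\ge0}\{v^{\lambda'}(k+t)-\lambda t\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Clearly $v\le v^\lambda$. Maximizing both sides of $v(k+l+t)-\lambda t\le v(k)+v(l+t)-\lambda t$ over $t$ gives $v^\lambda(k+l)\le v(k)+v^\lambda(l)$, which proves (1). The envelope is nondecreasing because $v$ is. Separating the term $t=0$ gives
\[
v^\lambda(k)=\max\{v(k),\ v^\lambda(k+1)-\lambda\}.
\]
The first term attains the maximum when $\fs_v(k)\le\lambda$, and the second does when $\fs_v(k)\ge\lambda$. This proves (2) and (3). For (4), note that $v(k+t+t')-\lambda t-\lambda't'$ does not decrease when $(t,t')$ is replaced by $(t+t',0)$.
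\end{proof}

Consider now a pair $(v,w)$ of extended valuations. A \emph{split} is an integer $k\in\{0,\ldots,m\}$, which assigns $k$ items to $v$ and the rest to $w$. Its welfare and its price are
\[
SW(k)=v(k)+w(m-k),\qquad \Lambda(k)=\max\{\fs_v(k),\ \fs_w(m-k)\}.
\]
To reduce a market to such a pair, define for a nonempty group $I$ of buyers
\[
v_I(k)=\max\Big\{\sum_{i\in I}v_i(k_i)\ :\ k_i\in\{0,1,2,\ldots\},\ \sum_{i\in I}k_i=\min\{k,2m\}\Big\}.
\]
Quantities above $m$ are needed because a buyer may want items held by her own group.

\begin{lemma}\label{lem:merge}
Divide a set of subadditive symmetric buyers into nonempty groups $I$ and $J$. Then $v=v_I$ and $w=v_J$ are extended valuations, and $\max_kSW(k)=OPT$. For each split $k$ there is an allocation $\allocs^k$ of welfare $SW(k)$ that gives $k$ items to $I$, in which $t$ additional items are worth at most $t\fs_v(k)$ to any buyer in $I$, and at most $t\fs_w(m-k)$ to any buyer in $J$.

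In particular, $\allocs^k$ forms a 2PE with zero low prices and any common high price $\lambda\ge\Lambda(k)$.
\end{lemma}

\begin{proof}
A nonnegative integer vector with sum $k+l$ is the sum of two such vectors with sums $k$ and $l$. So the function defined without the truncation at $2m$ is subadditive. It is also nondecreasing, so truncating it amounts to taking the minimum with a constant, which preserves both properties. The identity $\max_kSW(k)=OPT$ is immediate.

Let $\allocs^k$ divide $k$ items optimally within $I$, and $m-k$ items optimally within $J$. If $i\in I$ holds $k_i$ items and $t\le m$, then $k+t\le2m$, and therefore
\[
v_i(k_i+t)-v_i(k_i)\le v(k+t)-v(k)\le t\fs_v(k).
\]
The same argument applies to $J$. The last assertion follows from Observation~\ref{obs:basic}.
\end{proof}

\section{Discrepancy with a Common High Price}
\label{sec:main}

In this section we prove the main theorem, and show that its two constants are tight.

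\begin{theorem}\label{thm:main}
For any profile of subadditive symmetric valuations, there is a 2PE $(\allocs,\hp,\mathbf 0)$ with a common high price, discrepancy at most $2$, and $SW(\allocs)\ge OPT/2$.
\end{theorem}

The equilibrium is computed by Algorithm~\ref{alg:main}, in $O(nm^2)$ arithmetic operations. With $\lambda$ as in the algorithm, we call a split $k$ \emph{stable} if $\Lambda(k)\le\lambda$. By the choice of $\lambda$, each of the ranges $[0,m/2]$ and $[m/2,m]$ contains a stable split.

\medskip
\begin{algorithm}[H]
\caption{A 2PE with a common high price, for identical items.}
\label{alg:main}
Divide the buyers into two nonempty groups $I,J$, and compute $v=v_I$ and $w=v_J$\;
Let $\lambda=\max\big\{\min_{k\le m/2}\Lambda(k),\ \min_{k\ge m/2}\Lambda(k)\big\}$\;
Let $k^*$ maximize $SW(k)$ among the splits with $\Lambda(k)\le\lambda$\;
Return $\allocs^{k^*}$, with high price $\lambda$ and low price $0$ on every item\;
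\end{algorithm}
\medskip

The heart of the proof is the following lemma, which holds for any pair of extended valuations.

\begin{lemma}\label{lem:key}
Some stable split $k$ satisfies $SW(k)\ge\lambda m/2$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The output is a 2PE by Lemma~\ref{lem:merge}, and $\lambda m\le2SW(k^*)$ by Lemma~\ref{lem:key}. Let $o$ be a split with $SW(o)=OPT$, and let $k$ be a stable split with $|o-k|\le m/2$. When we move from $k$ to $o$, one group loses items, and the other gains value at most $\lambda|o-k|$. Hence
\[
OPT\le SW(k)+\lambda m/2\le 2SW(k^*).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:key}]
We may assume $\lambda>0$. By exchanging $v$ and $w$ if needed, we may also assume that $\Lambda(k)\ge\lambda$ for every split $k\ge m/2$. Let $a$ be the largest stable split with $a\le m/2$, and let $b\ge m/2$ be a stable split. Then $\Lambda(k)\ge\lambda$ whenever $a<k\le m$. Define
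\begin{align*}
\varphi(k)&=v^\lambda(k)-\lambda k/2, & E(k)&=\varphi(k)+\psi(m-k),\\
\psi(k)&=w^\lambda(k)-\lambda k/2, & X(k)&=\varphi(k)-\psi(m+1-k).
\end{align*}
By Lemma~\ref{lem:env}, the functions $\varphi,\psi$ are subadditive, $\psi(0)\ge0$, and $E(k)=SW(k)-\lambda m/2$ for every stable $k$. It therefore suffices to show that $E(a)\ge0$ or $E(b)\ge0$.

Let $\alpha_k=v^\lambda(k+1)-v^\lambda(k)$ and $\beta_k=w^\lambda(m-k+1)-w^\lambda(m-k)$. By Lemma~\ref{lem:env}, both lie in $[0,\lambda]$, and one of them equals $\lambda$ whenever $\Lambda(k)\ge\lambda$. Since
\begin{equation}\label{eq:incr}
X(k+1)-X(k)=\alpha_k+\beta_k-\lambda,
\end{equation}
the function $X$ is nondecreasing on $\{a+1,\ldots,m+1\}$.

We derive two inequalities from this. First, $E(k)=\varphi(k)+\varphi(k+1)-X(k+1)$. So for $i,j\ge a$ with $i+j\le m$,
\begin{align}
E(i)+E(j)&=[\varphi(i)+\varphi(j+1)]+[\varphi(i+1)+\varphi(j)]-X(i+1)-X(j+1)\nonumber\\
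&\ge 2\varphi(i+j+1)-2X(i+j+1)\ =\ 2\psi(m-i-j).\label{eq:I}
\end{align}
Second, $E(k)=X(k)+\psi(m+1-k)+\psi(m-k)$. So for $a<j-t\le j\le m$, the monotonicity of $X$ and the subadditivity of $\psi$ give
\begin{equation}\label{eq:II}
E(j-t)\le E(j)+2\psi(t).
\end{equation}

Suppose that $E(a)<0$ and $E(b)<0$. Let $x$ be the largest split in $[a,m/2]$ with $E(x)<0$, and let $y$ be the smallest split in $[m/2,m]$ with $E(y)<0$. If $x+y=m$, then \eqref{eq:I} gives $\psi(0)<0$, which is false. So $x+y\ne m$, and in particular $x<m/2<y$. Set
\begin{equation}\label{eq:t}
t=\begin{cases} m-x-y & \text{if } x+y<m,\\ m-2x & \text{if } x+y>m.\end{cases}
\end{equation}
In both cases $0<t<y-x$. Inequality \eqref{eq:I}, applied to $(x,y)$ in the first case and to $(x,x)$ in the second, gives $\psi(t)<0$. Then \eqref{eq:II} gives $E(y-t)<0$. Since $x<y-t<y$, this contradicts the choice of $x$ or of $y$.
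\end{proof}

We next show that no better bound holds for a common high price, even with positive low prices.

\begin{theorem}\label{thm:common_lb}
For every $\varepsilon>0$ there is a market with two identical subadditive symmetric valuations, in which every 2PE with a common high price has discrepancy at least $2-\varepsilon$.
\end{theorem}

\begin{proof}
Let $N$ be large and $m=N^2+1$, and give both buyers the valuation $v(k)=\lceil k/N\rceil$. If both bundles are nonempty, their sizes can be written as
\begin{equation}\label{eq:digits}
k_1=iN+s,\quad k_2=i'N+s',\quad\text{where}\quad 1\le s,s'\le N,\quad s+s'=N+1,\quad i+i'=N-1.
\end{equation}
Every allocation has welfare $N+1$. Let $\lambda$ be the common high price.

If a bundle is empty or $\min\{s,s'\}=1$, then some buyer gains $1$ from a single item. Thus $\lambda\ge1$, and $D\ge m/(N+1)-1\ge N-2$. Otherwise, each buyer can drop any one item at no loss, so all low prices are zero. Buyer 2 gains $1$ from $s$ additional items, and buyer 1 gains $1$ from $s'$ additional items. Hence $\lambda\ge2/(N+1)$ and $D\ge2(N^2+1)/(N+1)^2$, which tends to $2$.
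\end{proof}

A variant of \cite[Example 3.2]{FSW22} shows that the welfare guarantee is tight for arbitrary prices.

\begin{proposition}\label{prop:welfare_lb}
For every $d\ge0$ and $0<\varepsilon<1$ there is a market with two subadditive symmetric valuations, in which every 2PE with discrepancy at most $d$ has welfare at most $\frac{1+\varepsilon}{2}\,OPT$.
\end{proposition}

\begin{proof}
Take $m>2(d+1)/\varepsilon$. Let $v_1(k)=1$ for $0<k<m$ and $v_1(m)=2$, and let $v_2(k)=\varepsilon$ for $k>0$. Then $OPT=2$. If buyer 1 gets all the items, every high price is at least $\varepsilon$, so $D\ge\varepsilon m/2-1>d$. Every other allocation has welfare at most $1+\varepsilon$.
\end{proof}

\section{Discrepancy with Unrestricted Prices}
\label{sec:unrestricted}

In this section the items are still identical, but their high prices may differ. We begin with the lower bound. In the staircase market of Theorem~\ref{thm:common_lb}, unequal prices make unbalanced allocations cheap to support. We compensate by making the steps taller near the two ends.

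\begin{theorem}\label{thm:pi}
For every $\varepsilon>0$ there is a market with two identical subadditive symmetric valuations, in which every 2PE has discrepancy at least $\frac{2}{\pi-2}-\varepsilon$.
\end{theorem}

\begin{proof}
For $x\in[0,1]$ let
\[
\rho(x)=\frac1{(\sqrt x+\sqrt{1-x})^2}=\frac1{1+2\sqrt{x(1-x)}},\qquad \Phi(x)=\int_0^x\rho(z)\,dz .
\]
The function $\rho$ is continuous and symmetric about $\half$, and takes values in $[\half,1]$. It is convex, being the reciprocal of a positive concave function. Substituting $x=\sin^2\theta$ gives
\[
\Phi(1)=\int_0^{\pi/2}\Big(1-\frac1{(\sin\theta+\cos\theta)^2}\Big)d\theta=\frac\pi2-1 .
\]
For fixed $y$, the function $x\mapsto\Phi(x+y)-\Phi(x)$ is convex on $[0,1-y]$ and equals $\Phi(y)$ at both endpoints. Hence $\Phi$ is subadditive.

Let $N\ge4$ and $m=N^2+1$. Put $q(k)=\lfloor (k-1)/N\rfloor$, and give both buyers the valuation
\[
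v(0)=0,\qquad v(k)=\frac1N+\Phi\Big(\frac{q(k)}N\Big)\quad\text{for }1\le k\le m .
\]
It is monotone. It is subadditive because $q(k+l)-q(k)-q(l)\in\{0,1\}$, while $\Phi$ is subadditive and $1$-Lipschitz.

Consider any 2PE. If a bundle is empty, then every high price is at least $1/N$ and the welfare is less than $1$, so $D\ge N-1$. Otherwise write the bundle sizes as in \eqref{eq:digits}. By the symmetry of $\rho$, the next step has the same height for the two buyers,
\[
h=\Phi\big(\tfrac{i+1}N\big)-\Phi\big(\tfrac iN\big)=\Phi\big(\tfrac{i'+1}N\big)-\Phi\big(\tfrac{i'}N\big)\ge\frac1{2N},
\]
and the welfare is $\Phi(1)-h+2/N$. We claim that
\begin{equation}\label{eq:gap}
\hat p(S_1)-\check p(S_1)\ge\frac{iNh}{s+1}.
\end{equation}
This is trivial if $i=0$, so let $i\ge1$. Observation~\ref{obs:avg} with $t=s$ gives $\hat p(S_1)\ge k_1h/s$. If $s\ge2$, the same observation with $t=1$ gives $\check p(S_1)=0$. If $s=1$, then with $t=N$ it gives $\check p(S_1)\le k_1/N^2\le k_1h/2$. As $k_1\ge iN$, the claim follows in both cases.

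Add \eqref{eq:gap} to its counterpart for $S_2$. By the Cauchy--Schwarz inequality,
\[
\hat p([m])-\check p([m])\ \ge\ Nh\Big(\frac i{s+1}+\frac{i'}{s'+1}\Big)\ \ge\ Nh\,\frac{(\sqrt i+\sqrt{i'})^2}{N+3}\ =\ \frac{N-1}{N+3}\cdot\frac{Nh}{\rho\big(\frac i{N-1}\big)} .
\]
Here $Nh$ is the mean of $\rho$ over $[\frac iN,\frac{i+1}N]$, an interval that contains $\frac i{N-1}$. By uniform continuity, the right-hand side tends to $1$ as $N\to\infty$, uniformly in $i$. Therefore $D\ge1/\Phi(1)-o(1)=\frac2{\pi-2}-o(1)$.
\end{proof}

We now show that two high prices are enough to go below $2$.

\begin{theorem}\label{thm:strict}
There is an absolute constant $\varepsilon_0>0$ such that every profile of subadditive symmetric valuations has a 2PE $(\allocs,\hp,\mathbf 0)$ with at most two distinct high prices and discrepancy at most $2-\varepsilon_0$.
\end{theorem}

To prove Theorem~\ref{thm:strict}, we describe the instances on which Theorem~\ref{thm:main} is nearly tight. For a pair of extended valuations, not both zero, let
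\[
U(v,w)=\min\{m\Lambda(k)/SW(k)\ :\ 0\le k\le m,\ SW(k)>0\}.
\]
The proof of Theorem~\ref{thm:main} shows that $U(v,w)\le2$. The following lemma, proved in Appendix~\ref{sec:missing}, says that near equality, either one valuation is negligible or both are almost the same additive valuation.

\begin{lemma}\label{lem:rigid}
Consider a sequence of pairs $(v,w)$, in which $m$ may vary, with $\max_kSW(k)=1$ and $U(v,w)\to2$. Along some subsequence, one of the following holds:
\begin{enumerate}
\item[(i)] $\min\{v(m),w(m)\}\to0$.
\item[(ii)] $m\to\infty$, and both $v(k)$ and $w(k)$ equal $k/m+o(1)$, uniformly over $0\le k\le m$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:strict}]
Suppose the theorem fails. Then there is a sequence of markets with $OPT=1$, in which the least discrepancy of a 2PE of the stated form tends to $2$. By Lemma~\ref{lem:merge}, $U(v_I,v_J)\to2$ for any choice of the groups $I,J$.

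If some buyer $i$ has $v_i(m)\ge1/3$, take $I=\{i\}$. Otherwise, add buyers to $I$ one at a time until $v_I(m)\ge1/3$. In the latter case $v_I(m)<2/3$, and so $v_J(m)\ge1-v_I(m)>1/3$. This is incompatible with both alternatives of Lemma~\ref{lem:rigid}, so it happens only finitely often. We may thus assume that $I$ is a single buyer, that $v=v_I$ has $v(m)\ge1/3$, and that (i) or (ii) holds for $v$ and $w=v_J$.

Fix prices $\lambda_1\ge\lambda_2>0$ and a split $j$. Call a split $k\ge j$ \emph{suitable} if $\fs_v(k)\le\lambda_1$ and $\fs_w(m-k)\le\lambda_2$. Given a suitable $k$, put high price $\lambda_2$ on the items of $I$ in $\allocs^k$, and high price $\lambda_1$ on the others. The buyer in $I$ faces price $\lambda_1$, and all other buyers face prices of at least $\lambda_2$. By Lemma~\ref{lem:merge} this gives a 2PE with zero low prices, whose discrepancy is at most
\begin{equation}\label{eq:two_level}
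\frac{j\lambda_2+(m-j)\lambda_1}{v(j)} .
\end{equation}
If no split is suitable, then Lemma~\ref{lem:env} gives, for every $k=j,\ldots,m$,
\[
1\le\frac{v^{\lambda_1}(k+1)-v^{\lambda_1}(k)}{\lambda_1}+\frac{w^{\lambda_2}(m-k+1)-w^{\lambda_2}(m-k)}{\lambda_2}.
\]
We sum over $k$, and use $v^{\lambda_1}\le v(m)$, which holds because $I$ is a single buyer. This yields
\begin{equation}\label{eq:count}
m-j+1\le\frac{v(m)-v(j)}{\lambda_1}+\frac{w^{\lambda_2}(m-j+1)}{\lambda_2}.
\end{equation}

In case (i) we have $w(m)\to0$ and $v(m)\to1$. Take $j=\lceil m/2\rceil$, $\lambda_1=\frac5{4m}$ and $\lambda_2=\frac1{2m}$. Since $v(j)\ge v(m)/2$ and $w^{\lambda_2}\le w(2m)\le2w(m)$, the right-hand side of \eqref{eq:count} is at most $(\frac25+o(1))m$. The left-hand side exceeds $m/2$.

In case (ii) take $j=\lceil 9m/10\rceil$, $\lambda_1=\frac4m$ and $\lambda_2=\frac3{2m}$. By subadditivity, $w(k)\le k/m+o(1)$ uniformly over all $k$, so $w^{\lambda_2}(m-j+1)\le\frac1{10}+o(1)$. The right-hand side of \eqref{eq:count} is thus at most $(\frac1{40}+\frac1{15}+o(1))m=(\frac{11}{120}+o(1))m$. The left-hand side exceeds $m/10$.

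So in both cases a suitable split eventually exists, and in both cases \eqref{eq:two_level} is at most $\frac74+o(1)$. This contradicts the choice of the sequence.
\end{proof}

\section{Discrepancy in Markets with Heterogeneous Items}
\label{sec:het}

In this section we drop the assumption that the items are identical. The upper bound needs only monotonicity.

\begin{theorem}\label{thm:sqrt_ub}
Every market with monotone valuations has a 2PE $(\allocs,\hp,\mathbf 0)$ with $\hat p(S_i)\le\sqrt m\,v_i(S_i)$ for every buyer $i$. In particular, its discrepancy is at most $\sqrt m$.
\end{theorem}

Algorithm~\ref{alg:het} allocates the items in batches. A batch with a high value per item is priced so that each of its items, on its own, protects all the items that were still available.

\medskip
\begin{algorithm}[H]
\caption{A 2PE with discrepancy at most $\sqrt m$, for heterogeneous items.}
\label{alg:het}
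Let $R=[m]$, and let $S_i=\emptyset$ for all $i$\;
\While{$R\ne\emptyset$}{
Let $V=\max_i v_i(R\mid S_i)$\;
\eIf{some buyer $i$ and some $T\subseteq R$ satisfy $v_i(T\mid S_i)>|T|\,V/\sqrt m$}{
Set $\hat p_j=V$ for all $j\in T$, and move $T$ from $R$ to $S_i$\;
}{
Set $\hat p_j=V/\sqrt m$ for all $j\in R$, and move all of $R$ to a buyer attaining $V$\;
}
}
Return $(\allocs,\hp,\mathbf 0)$\;
\end{algorithm}
\medskip

\begin{proof}[Proof of Theorem~\ref{thm:sqrt_ub}]
Every iteration allocates a nonempty batch, whose total price is at most $\sqrt m$ times the gain of its recipient. In the first branch this follows from the test, and in the second it follows from $|R|\le m$. Summing over the batches of buyer $i$ gives $\hat p(S_i)\le\sqrt m\,v_i(S_i)$.

It remains to check \eqref{eq:out}. Fix a buyer $i$ and a nonempty set $T$ disjoint from her final bundle $S_i$. Consider the first iteration that allocates an item of $T$. Let $R$ and $V$ be as at the start of this iteration, and let $S_i'$ be her bundle at that time. Then $T\subseteq R$ and $S_i'\subseteq S_i\subseteq S_i'\cup R$.

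If the iteration takes the first branch, some item of $T$ costs $V$, and by monotonicity
\[
v_i(T\mid S_i)\le v_i(R\mid S_i')\le V\le\hat p(T).
\]
If it takes the second branch, then it is the last iteration and $i$ is not the recipient, so $S_i=S_i'$. Since the test failed, $v_i(T\mid S_i)\le|T|\,V/\sqrt m=\hat p(T)$.
\end{proof}

We next give matching lower bounds.

\begin{theorem}\label{thm:sqrt_lb}
For every $m$:
\begin{enumerate}
\item There is a market with two subadditive buyers in which every 2PE has $D\ge\lfloor\sqrt m\rfloor/3-1$.
\item There is a market with two monotone buyers in which every 2PE has $D\ge\sqrt m-1$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Let $r=\lfloor\sqrt m\rfloor$, and arrange $r^2$ of the items in an $r\times r$ grid. Buyer 1 values a nonempty bundle at $2$ if it contains a full row, and at $1$ otherwise. Buyer 2 is defined in the same way with columns. Both valuations are subadditive, since nonempty bundles have values in $\{1,2\}$.

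Every row meets every column, so in any allocation at most one buyer has value $2$. Hence $SW(\allocs)\le3$, and by symmetry we may assume that buyer 1 has no full row. Completing any row raises her value by at least $1$. By \eqref{eq:out}, the high prices in each row sum to at least $1$. Thus $\hat p([m])\ge r$, and Observation~\ref{obs:basic} gives the bound.

(2) Buyer 1 values $[m]$ at $1$ and all other bundles at $0$. Buyer 2 values every nonempty bundle at $1/\sqrt m$. If buyer 1 gets all the items, then the welfare is $1$ and each high price is at least $1/\sqrt m$. Otherwise the welfare is $1/\sqrt m$ and $\hat p(S_2)\ge1$. In both cases $\hat p([m])/SW(\allocs)\ge\sqrt m$.
\end{proof}

The valuations in part (2) are symmetric. So neither of the two hypotheses of Theorem~\ref{thm:main}, identical items and subadditivity, can be removed.

\section{An Application to Endowment Equilibrium}

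In the framework of \cite{EFF20}, a buyer who owns $Y$ values a bundle $T$ at $v_i(T)+g_i^Y(T\cap Y)$. The \emph{gain function} $g_i^Y$ must satisfy $g_i^Y(Z)\le g_i^Y(Y)$ for all $Z\subseteq Y$. An \emph{endowment equilibrium} is a Walrasian equilibrium $(\allocs,\mathbf p)$ for these modified valuations, with $Y=S_i$ for buyer $i$.

How large must $\gamma$ be for gain functions with $g_i^Y(Y)\le\gamma\,v_i(Y)$ to guarantee such an equilibrium? Propositions 7.1 and 7.2 of \cite{EFF20} show that $\gamma=O(m)$ suffices and that $\gamma=\Omega(\sqrt m)$ is necessary, and closing this gap is posed there as an open problem. The lower bound is the right one.

\begin{corollary}\label{cor:ee}
Let $g_i^Y(Y)=\sqrt m\,v_i(Y)$, and let $g_i^Y(Z)=0$ for $Z\subsetneq Y$. Every market with monotone valuations has an endowment equilibrium for these gain functions.
\end{corollary}

\begin{proof}
Take $(\allocs,\hp)$ from Theorem~\ref{thm:sqrt_ub}. By \eqref{eq:out}, buyer $i$ does not prefer any superset of $S_i$. Any other bundle $T$ gives her utility
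\[
v_i(T)-\hat p(T)\le v_i(S_i\cup T)-\hat p(T\setminus S_i)\le v_i(S_i)\le v_i(S_i)+g_i^{S_i}(S_i)-\hat p(S_i).\qedhere
\]
\end{proof}

\appendix

\section{Deferred proofs for Section~\ref{sec:unrestricted}}
\label{sec:missing}

We prove Lemma~\ref{lem:rigid} by examining the case of equality in Lemma~\ref{lem:key}, first for a fixed $m$ and then in the limit $m\to\infty$.

\begin{lemma}\label{lem:finite}
If neither $v$ nor $w$ is identically zero, then $U(v,w)<2$.
\end{lemma}

\begin{proof}
By subadditivity, $v(1),w(1)>0$. Suppose that $U(v,w)\ge2$, and adopt the conventions and notation of the proof of Lemma~\ref{lem:key}. Then $\lambda>0$, and $E(k)\le0$ for every stable $k$.

Let $x$ be the largest split in $[a,m/2]$ with $E(x)\le0$, and let $y$ be the smallest split in $[m/2,m]$ with $E(y)\le0$. If $x+y\ne m$, the number $t$ in \eqref{eq:t} satisfies $0<t<y-x$ and $\psi(t)\le0$. Then $E(y-t)\le0$ by \eqref{eq:II}, a contradiction. So $x+y=m$.

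Now \eqref{eq:I} reads $0\ge E(x)+E(y)\ge2\psi(0)\ge0$, and every step in it is an equality:
\begin{gather*}
E(x)=E(y)=w^\lambda(0)=0,\qquad X(x+1)=X(m+1),\\
v^\lambda(x)+v^\lambda(y+1)=v^\lambda(x+1)+v^\lambda(y)=v^\lambda(m+1).
\end{gather*}
By Lemma~\ref{lem:env}(1), $w^\lambda=w$, and so $\beta_m=w(1)>0$. As $X$ is constant on $\{x+1,\ldots,m+1\}$, we have $\alpha_m+\beta_m=\lambda$. One of these two numbers equals $\lambda$, so $\beta_m=\lambda$ and $\alpha_m=0$. Hence $v^\lambda(m+1)=v^\lambda(m)\le v^\lambda(x)+v^\lambda(y)$, and the displayed equalities give $\alpha_x=\alpha_y=0$. Since $\Lambda(y)\ge\lambda$, it follows that $\beta_y=\lambda$.

All increments of $w=w^\lambda$ are at most $\lambda$, so an unstable split $k$ has $\fs_v(k)>\lambda$ and $\alpha_k=\lambda$. Such a split satisfies $k<m$ and $E(k+1)-E(k)=\alpha_k-\beta_{k+1}\ge0$. By downward induction, $E(k)\le0$ for every split $k$. Therefore $x=\lfloor m/2\rfloor$ and $y=\lceil m/2\rceil$.

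Next, $0\le E(y)-E(y-1)=\alpha_{y-1}-\lambda$, which forces $\alpha_{y-1}=\lambda$ and $E(y-1)=0$. As $\alpha_x=0$, we have $x\ne y-1$, and so $x=y=m/2$. Since $\Lambda(k)\ge\lambda$ for all $k\ge m/2$, the function $X$ is nondecreasing on $\{y,\ldots,m+1\}$. Thus the derivation of \eqref{eq:I} is valid for the pair $(y-1,y)$. It gives $0\ge2\psi(1)=2\beta_m-\lambda=\lambda$, a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:rigid}]
Suppose first that $m$ is constant along a subsequence. Passing to a further subsequence, the pairs converge pointwise, and the limit pair satisfies $m\Lambda(k)\ge2SW(k)$ for all splits $k$. By Lemma~\ref{lem:finite}, one of the limit valuations is zero, and (i) holds. From now on assume $m\to\infty$.

\medskip\noindent\textbf{Step 1: passing to the limit.}
Order each pair as in the proof of Lemma~\ref{lem:key}, and rescale it so that the price $\lambda$ of Algorithm~\ref{alg:main} equals $2/m$. Stable splits then have welfare at most $2/U(v,w)=1+o(1)$. By the proof of Theorem~\ref{thm:main}, $1\le\max_kSW(k)\le2+o(1)$. So the scaling factor lies in $[1,2+o(1)]$, and the valuations are uniformly bounded.

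For rational $\ell>0$, interpolate linearly the maps $k/m\mapsto v^{\ell/m}(k)$ and $k/m\mapsto w^{\ell/m}(k)$. The resulting functions are $\ell$-Lipschitz and constant on $[2,\infty)$. By the Arzel\`a--Ascoli theorem and a diagonal argument, we may assume that they converge uniformly for every rational $\ell>0$, to limits $P_\ell$ and $Q_\ell$. By Lemma~\ref{lem:env}, the limits are nonnegative, nondecreasing, subadditive and $\ell$-Lipschitz, and
\begin{equation}\label{eq:nest}
P_\ell(z)=\max_{z'\ge z}\{P_{\ell'}(z')-\ell(z'-z)\}\qquad\text{for }\ell\le\ell'.
\end{equation}
The same holds for $Q_\ell$. In particular $P_\ell\to P_2$ and $Q_\ell\to Q_2$ uniformly as $\ell\uparrow2$.

For $z\in[0,1]$ put $H_\ell(z)=P_\ell(z)+Q_\ell(1-z)$. We claim:
\begin{equation}\label{eq:H}
\text{on any interval where } H_\ell>\ell/2,\ \text{ the function } P_\ell(z)-Q_\ell(1-z)-\ell z \text{ is nondecreasing.}
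\end{equation}
Indeed, on a compact subinterval we have $H_\ell\ge\ell/2+\delta$ for some $\delta>0$. A split $k$ with $k/m$ in this subinterval and $\Lambda(k)\le\ell/m$ would have $SW(k)\ge\ell/2+\delta-o(1)$, by Lemma~\ref{lem:env}(3). Since $U(v,w)\to2$, eventually there is no such split. So at every split in the subinterval, one of the two $(\ell/m)$-envelopes has increment $\ell/m$. Summing as in \eqref{eq:incr} and passing to the limit proves \eqref{eq:H}.

\medskip\noindent\textbf{Step 2: the descent.}
We reuse our notation for the limit objects:
\begin{align*}
\varphi(z)&=P_2(z)-z, & E(z)&=\varphi(z)+\psi(1-z)=H_2(z)-1,\\
\psi(z)&=Q_2(z)-z, & X(z)&=\varphi(z)-\psi(1-z).
\end{align*}
Along a subsequence, the two stable splits in the proof of Lemma~\ref{lem:key}, divided by $m$, converge to points $a\le\half\le b$. Then $E(a),E(b)\le0$, and $X$ is nondecreasing on $[a,1]$. From $E(z)=2\varphi(z)-X(z)=X(z)+2\psi(1-z)$ we get the analogues of \eqref{eq:I} and \eqref{eq:II}:
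\begin{align*}
E(z)+E(z')&\ge2\varphi(z+z')-2X(z+z')=2\psi(1-z-z') &&(z,z'\ge a,\ z+z'\le1),\\
E(z-t)&\le E(z)+2\psi(t) &&(a\le z-t\le z\le1).
\end{align*}
Let $x$ be the largest point of $[a,\half]$ with $E(x)\le0$, and let $y$ be the smallest point of $[\half,1]$ with $E(y)\le0$. As in Lemma~\ref{lem:finite}, using \eqref{eq:t} with $1$ in place of $m$, we get $x+y=1$. The first inequality is then tight at $(x,y)$, so
\[
E(x)=E(y)=\psi(0)=0,\qquad\text{and $X$ is constant on }[x,1].
\]
Since $w\le w^{\ell/m}\le w^{2/m}\le w+w^{2/m}(0)$ for $\ell\ge2$, and $Q_2(0)=0$, we also have $Q_\ell=Q_2$ for $\ell\ge2$.

\medskip\noindent\textbf{Step 3: positive values of $E$ persist.}
\emph{Suppose that $X$ is constant on $[z_0,1]$ and $E(z_0)>0$. Then $E>0$ on $[z_0,1]$, and $Q_2=0$ on $[0,1-z_0]$.}

To see this, take $z\in(z_0,1)$ with $E(z)>0$, such that all the $P_\ell$ are differentiable at $z$ and $Q_2$ is differentiable at $1-z$. Since $X'(z)=0$, we have $P_2'(z)+Q_2'(1-z)=2$. Choose a rational $\ell$ with $2<\ell<2H_2(z)$. If $P_\ell(z)=P_2(z)$, then $P_\ell'(z)=P_2'(z)$, because $P_\ell\le P_2$. Also $H_\ell(z)=H_2(z)>\ell/2$, so \eqref{eq:H} gives $P_2'(z)+Q_2'(1-z)\ge\ell>2$, which is false.

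Hence $P_2(z)>P_\ell(z)$. By \eqref{eq:nest}, some $z'>z$ satisfies $P_2(z')\ge P_\ell(z')=P_2(z)+2(z'-z)$. As $P_2$ is $2$-Lipschitz, this forces $P_2'(z)=2$. Consequently $Q_2'(1-z)=0$ and $E'(z)=2$. This holds at almost every point of $[z_0,1]$ where $E>0$. The functions are Lipschitz and $Q_2(0)=0$, so the assertion follows.

If $x<\half$, then $E(\half)>0$ and $E(y)=0$, contrary to what we just proved. So $x=y=\half$. If $E(z_0)>0$ for some $z_0\in(\half,1)$, then $Q_2$ vanishes near $0$. By subadditivity it vanishes everywhere, and (i) holds. We may therefore assume that $E\le0$ on $[\half,1]$.

\medskip\noindent\textbf{Step 4: the lower half.}
Let $c=\psi(\half)$. Since $E(\half)=0$, we have $\varphi(\half)=-c$, and $X=-2c$ on $[\half,1]$. For $0\le s\le\half$ this gives
\[
\varphi(1-s)=\psi(s)-2c,\qquad 0\ge E(1-s)=2\psi(s)-2c .
\]
Hence $c\ge0$, and $\varphi\le-c$ on $[\half,1]$. As $\varphi(z+\half)\le\varphi(z)-c$, in fact $\varphi\le\varphi(\half)$ on $[\half,\infty)$. By \eqref{eq:nest}, $P_\ell(\half)=P_2(\half)$ for $1<\ell<2$. Subadditivity also gives, for $0\le s\le\half$,
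\begin{equation}\label{eq:left}
\varphi(\half-s)\ge\varphi(1-s)-\varphi(\half)=\psi(s)-c,\qquad \psi(\half+s)\le\psi(s)+c .
\end{equation}

\emph{Suppose that $\psi\ge0$ on $[0,s_0]$, where $0<s_0\le\half$. Then for every $s\in[0,s_0]$, both inequalities in \eqref{eq:left} are equalities and $\psi(s)=0$.}

To prove this, fix a rational $\ell\in(1,2)$, and note that $H_\ell(\half)\ge H_2(\half)=1>\ell/2$. Assume that $H_\ell(\half-s)=\ell/2$ for some $s\in(0,s_0)$, and take the least such $s$. Put
\[
A=P_\ell(\half)-P_\ell(\half-s),\qquad B=Q_\ell(\half+s)-Q_\ell(\half).
\]
By \eqref{eq:H} we have $A+B\ge\ell s$. Also $A-B=H_\ell(\half)-\ell/2\ge1-\ell/2$. On the other hand, \eqref{eq:left} gives
\[
A\le P_2(\half)-P_2(\half-s)\le s-\psi(s)\le s .
\]
Together these yield $2s\ge\ell s+1-\ell/2$, that is, $s\ge\half$. This contradicts $s<s_0$.

So \eqref{eq:H} applies on $(\half-s_0,\half]$. Letting $\ell\uparrow2$ shows that $X$ is nondecreasing on $[\half-s_0,\half]$. But \eqref{eq:left} gives $X(\half-s)\ge-2c=X(\half)$. Hence \eqref{eq:left} is tight for $s\le s_0$, the function $X$ is constant on $[\half-s_0,1]$, and $E(\half-s)=2\psi(s)$. Since $E(\half)=0$, Step 3 shows that $E(\half-s)\le0$. So $\psi(s)=0$, as claimed.

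\medskip\noindent\textbf{Step 5: conclusion.}
Suppose that $\psi(z)>0$ for some $z$. For $0<s<\psi(z)$, write $z=qs+r$ with $q$ an integer and $0\le r<s$. Since $Q_2(r)\le2r$, subadditivity gives $\psi(z)\le q\psi(s)+r$, and so $\psi(s)>0$. Thus $\psi$ is positive on some interval $(0,s_0]$, contradicting Step 4.

Therefore $\psi\le0$ everywhere, and $c=0$. For $s\le\half$ we get $\psi(s)\ge\psi(\half)-\psi(\half-s)\ge0$. Step 4 with $s_0=\half$ now shows that $\varphi=\psi=0$ on $[0,1]$. That is, $P_2(z)=Q_2(z)=z$ on $[0,1]$.

In particular $v^{2/m}(0)\to0$ and $w^{2/m}(0)\to0$. By Lemma~\ref{lem:env}(1), both $v(k)$ and $w(k)$ equal $k/m+o(1)$, uniformly over $k\le m$. Then $\max_kSW(k)\to1$, so the scaling factor of Step 1 tends to $1$, and (ii) holds.
\end{proof}

\end{document}
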